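\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newtheorem{fact}[theorem]{Fact}
\newcommand\RR{\mathbb{R}}
\newcommand\mc\mathcal
\newcommand\view{\mathit{view}}
\newcommand\core{\mathit{core}}
\newcommand\lp{\mathit{loop}}
\newcommand\Inf{\mathit{inf}}
\newcommand\past{{\downarrow}}
\newcommand\Fs{F_\sigma}
\newcommand\parbf[1]{\smallskip\noindent\textbf{#1}}

\title{A Landweber--Wagner Theorem\\ for Deterministic Asynchronous Automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Landweber--Wagner Theorem for Deterministic Asynchronous Automata}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{Mazurkiewicz traces, asynchronous automata, B\"uchi acceptance, index problem}

\begin{document}
\maketitle

\begin{abstract}
  Asynchronous automata are the standard finite-state model for concurrent behaviours described by Mazurkiewicz traces.
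  Their deterministic Muller variant has been known since the early 1990s to accept all recognizable languages of infinite traces,
  and their deterministic B\"uchi variant to be weaker.
  For words, the theorems of Landweber and Wagner say exactly when the B\"uchi condition suffices,
  and how many priorities are needed when it does not.
  For traces, this classification has been missing.
  The existing results either tell the automaton which processes run forever or concern sequential automata reading linearizations.

  In this paper, we give the classification for the unmodified model, over every dependence alphabet.
  A recognizable language is accepted by a deterministic asynchronous B\"uchi automaton
  if and only if its complement is $\Fs$ in a local sense,
  and if and only if no accepting loop of its Muller automaton is a \emph{local subloop} of a rejecting one.
  Deciding this is PSPACE-complete.
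  More generally, we translate every Muller automaton into a chain of deterministic asynchronous co-B\"uchi automata with the least possible number of colors,
  and we solve the separation problem at every level of this hierarchy.
  The hierarchy is the same for process-based and cellular automata.
  It agrees with the hierarchy of the linearizations exactly when the dependence relation is transitive.
\end{abstract}

\section{Introduction}

The acceptance condition that a property requires is a basic measure of its complexity.
It tells us whether the property can be checked by waiting for a recurring signal,
or whether several kinds of signals have to be weighed against each other.
For infinite words this measure is well understood.
Landweber~\cite{Lan69} proved that an omega-regular language has a deterministic B\"uchi automaton if and only if it is $G_\delta$,
and that one can check this on any deterministic Muller automaton: no accepting loop may lie inside a rejecting loop.
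Wagner~\cite{Wag79} extended the criterion to nested loops of alternating acceptance, which determine the number of priorities that the language needs.

In a concurrent system, no component sees the whole execution.
Executions are then modelled by Mazurkiewicz traces~\cite{DR95},
and finite-state observers by the \emph{asynchronous automata} of Zielonka~\cite{Zie87},
whose processes exchange information only during shared actions.
Gastin and Petit~\cite{GP92} showed that nondeterministic asynchronous B\"uchi automata accept exactly the recognizable languages of infinite traces.
Diekert and Muscholl~\cite{DM94} showed the same for deterministic asynchronous Muller automata.
Thus, the theorems of B\"uchi and McNaughton both carry over to traces.

The theorems of Landweber and Wagner have been harder to transfer.
A process cannot tell whether it will hear from another process again,
nor what that process is doing in the meantime.
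Chaturvedi~\cite{Cha14} pointed out that the classification by deterministic automata was missing for traces,
and began one for a modified model whose acceptance condition takes the set of live processes as a parameter.
Diekert and Muscholl~\cite{DM12} obtained a topological characterization for traces with a prescribed set of live processes.
For the original model on arbitrary traces, the following question has, to our knowledge, remained unanswered:
``\emph{Which recognizable languages have a deterministic asynchronous B\"uchi automaton, and is this decidable?}''

Our second question is the index problem.
If the B\"uchi condition does not suffice, \emph{how many colors does a language need?}
We measure this by chains of co-B\"uchi languages, a format that Ehlers and Schewe~\cite{ES22} use for words,
where it yields the usual parity index.

In this paper, we answer both questions, and also their separation variants.
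The proofs treat process-based and cellular automata together.
They have three parts.

\paragraph*{Local subloops}
Landweber's criterion fails for asynchronous automata because a run can leave a loop without any process noticing.
Two processes may each make a move that the loop allows, although the loop never allows both moves together.
We call a run \emph{tame} for a loop if the causal past of each single event stays inside the loop.
A \emph{local subloop} is any loop in which a tame run can end up.
It need not share a single global state with the original loop.

\paragraph*{From Muller automata to chains}
For every loop we construct a deterministic asynchronous co-B\"uchi automaton.
It accepts all traces that end in the loop, and only traces that end in a local subloop.
Each process checks the part of its causal past that is not yet known to all of its partners.
We then color the loops by their depth of alternation and take unions of these automata.

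\paragraph*{Optimality}
A Baire-category argument shows that alternating local subloops force distinct colors.
The argument applies to a topological class that is much larger than the co-B\"uchi languages.
Hence the constructed chain cannot be shortened even by observers with unbounded memory.

\subparagraph*{Paper structure.}
Section~\ref{sec:prelims} recalls traces and asynchronous automata and defines chains.
Section~\ref{sec:loops} introduces local subloops.
Section~\ref{sec:translation} gives the translation into chains and the matching lower bound.
Section~\ref{sec:index} derives the main theorem and the complexity results,
and Section~\ref{sec:sequential} compares the hierarchy with the sequential one.
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conclusion} closes with remaining questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Real traces}

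Fix a finite alphabet $\Sigma$ with a reflexive and symmetric \emph{dependence} relation $D$.
For $B\subseteq\Sigma$, let $D(B)$ be the set of letters that depend on some letter of $B$.
A finite or infinite word induces a labelled partial order on its positions, called \emph{events}.
The order is generated by the pairs $i<j$ that carry dependent letters.
Such an order, up to isomorphism, is a \emph{real trace}, and the word is one of its \emph{linearizations}.
Let $\RR$ be the set of real traces.
A language $L\subseteq\RR$ is \emph{recognizable} if its linearizations form a regular set of finite and infinite words.

A \emph{prefix} of a trace $t$ is a \emph{finite} downward-closed set of events, which we also view as a trace.
The prefixes of $t$ are closed under union and intersection.
We write $u\RR$ for the set of traces with prefix $u$.
A statement holds for all \emph{large} prefixes of $t$ if it holds for all prefixes that contain some fixed one.
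The \emph{past} $\past e$ of an event $e$ consists of $e$ and the events below it.
Traces of this form are \emph{prime}.
For a finite trace $x$, let $\partial_B(x)$ be its least prefix containing all events with letters in $B$.

We use the following observation twice.

\begin{lemma}\label{lem:connected}
  Let $A\subseteq\Sigma$ be connected wrt.\ $D$, and let every letter of $A$ occur infinitely often in~$t$.
  Then every event of $t$ with a letter in $D(A)$ lies below all but finitely many events with letters in $A$.
\end{lemma}
\begin{proof}
  The event lies below an occurrence of some letter of $A$.
  Following the edges of $D$ inside $A$, we find an occurrence of each letter of $A$ above it.
  Occurrences of the same letter are totally ordered, so all later ones are above it too.
\end{proof}

\subsection{Asynchronous automata}

An \emph{architecture} consists of a finite set $P$ of \emph{registers} and,
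for each letter $a$, sets $\emptyset\neq W(a)\subseteq R(a)\subseteq P$ of registers that $a$ writes and reads.
We require that every register is written by some letter, and that
\[
  (a,b)\in D \quad\Longleftrightarrow\quad W(a)\cap R(b)\neq\emptyset .
\]
This covers both standard models.
In a \emph{process architecture}, $R(a)=W(a)$ is the set of processes taking part in $a$.
In the \emph{cellular architecture}, $P=\Sigma$, $W(a)=\{a\}$, and $R(a)=D(\{a\})$.

The set $\Sigma_p$ of letters writing $p$ is pairwise dependent.
The \emph{view} of $p$ on a finite trace $x$ is $\view_p(x)=\partial_{\Sigma_p}(x)$.
It is the past of the last event writing $p$, or empty if there is none.

A \emph{deterministic asynchronous automaton} $\mc M$ has a finite set $Q_p$ of values for each register,
an initial state $q_0\in\prod_{p\in P}Q_p$,
and a function $\delta_a:\prod_{p\in R(a)}Q_p\to\prod_{p\in W(a)}Q_p$ for each letter.
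All automata in this paper are of this kind unless we call them sequential.
A \emph{state} is a tuple $g\in\prod_{p}Q_p$.
A \emph{transition} is a letter $a$ together with an argument of $\delta_a$, and $\Delta$ is the set of transitions.
Independent letters commute, so the state $g\cdot x$ reached from $g$ on a finite trace $x$ is well defined.
For a given start state, the transition used by an event depends only on the past of that event.

For a trace $t$ read from $q_0$, let $\Inf_p(t)$ be the set of values written to $p$ infinitely often.
If $p$ is written only finitely often, let $\Inf_p(t)$ contain just its final value.
Write $\Inf(t)=(\Inf_p(t))_{p\in P}$.
A \emph{table} $\mc F$ is a set of tuples $(F_p)_{p\in P}$ with $F_p\subseteq Q_p$.
A \emph{Muller} automaton accepts $t$ if $\Inf(t)\in\mc F$.
A \emph{B\"uchi} automaton accepts $t$ if some tuple of $\mc F$ satisfies $F_p\subseteq\Inf_p(t)$ for all $p$.
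Equivalently, it is a Muller automaton whose table is upward closed under componentwise inclusion.
A \emph{co-B\"uchi} automaton has a downward-closed table.
We speak of \emph{B\"uchi} and \emph{co-B\"uchi languages} accordingly.
The two classes are complements of each other, and the product construction shows that both are closed under finite union.

We need Zielonka's theorem in the following form.

\begin{fact}[follows from \cite{CMZ93}]\label{fact:views}
  For every architecture and every recognizable set $X$ of finite traces,
  one can construct an automaton in which, for all $x$ and $p$,
  the value of $p$ after $x$ determines whether $\view_p(x)\in X$.
\end{fact}
\begin{proof}
  Cori, M\'etivier, and Zielonka construct a map $\nu$ from finite traces to a finite set with three properties.
  The value $\nu(x)$ determines whether $x\in X$.
  For $B,B'\subseteq\Sigma$, the values $\nu(\partial_B(x))$ and $\nu(\partial_{B'}(x))$ determine $\nu(\partial_{B\cup B'}(x))$.
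  For each letter $a$, the value $\nu(\partial_{D(\{a\})}(x))$ determines $\nu(\partial_{\{a\}}(xa))$.
  Let register $p$ store $\nu(\view_p(x))$.
  Since $D(\{a\})=\bigcup_{q\in R(a)}\Sigma_q$, the letter $a$ can compute the new value from the registers it reads.
\end{proof}

\begin{fact}[follows from \cite{DM94}]\label{fact:muller}
  For every architecture, every recognizable language $L\subseteq\RR$ is effectively accepted by a Muller automaton.
\end{fact}
\begin{proof}
  Diekert and Muscholl prove this for the cellular architecture.
  In another architecture, the current values of the cells $a\in\Sigma_p$ are a recognizable function of the view of $p$,
  so $p$ can store them by Fact~\ref{fact:views}.
  Then $\Inf_p$ determines $\Inf_a$ for all $a\in\Sigma_p$.
\end{proof}

\subsection{Chains and locally $\Fs$ sets}

Let $\iota\in\{0,1\}$ and $\kappa\geq\iota$.
An \emph{$[\iota,\kappa]$-chain} is a sequence
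$\RR=E_\iota\supseteq E_{\iota+1}\supseteq\dots\supseteq E_\kappa$.
The \emph{color} of a trace is the largest $j$ such that the trace belongs to $E_j$.
A language has \emph{index} $[\iota,\kappa]$ if it consists of the traces of even color in some $[\iota,\kappa]$-chain of co-B\"uchi languages.
Thus, index $[0,1]$ means B\"uchi and index $[1,2]$ means co-B\"uchi.
On words, a deterministic min-even parity automaton gives such a chain:
$E_j$ holds the words on which priorities below $j$ occur only finitely often.

To cover separation as well, we allow some traces to be unconstrained.
A \emph{specification} is an automaton $\mc M$ with two disjoint tables $\mc F_0,\mc F_1$, whose Muller languages we denote by $L_0,L_1$.
A chain \emph{fits} the specification if the traces of $L_0$ have even colors and those of $L_1$ have odd colors.
A Muller automaton is the specification in which $\mc F_0$ is its table and $\mc F_1$ holds all other tuples.
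By Fact~\ref{fact:muller} and the product construction,
any two disjoint recognizable languages are given by a specification over any architecture.

A set $X\subseteq\RR$ is \emph{prime-closed}~\cite{DG09,DM12}
if it consists of the traces that have no prefix in some given set of \emph{forbidden} primes.
A \emph{box} is a set $u\RR\cap X$ with $u$ finite and $X$ prime-closed.
We call a countable union of boxes \emph{locally $\Fs$}.
This notion depends only on $(\Sigma,D)$.

\begin{lemma}\label{lem:Fsigma}
  Let $(X_p)_{p\in P}$ be arbitrary sets of finite traces.
  The set of all $t$ such that $\view_p(x)\in X_p$ for all $p$ and all large prefixes $x$ of $t$ is locally $\Fs$.
  In particular, every co-B\"uchi language is locally $\Fs$.
\end{lemma}
\begin{proof}
  Take one box for each finite $u$ with $\view_p(u)\in X_p$ for all $p$.
  It forbids each prime $y$ that is not a prefix of $u$ and whose maximal event writes some $p$ with $y\notin X_p$.
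  The union of these boxes is the given set.
  A co-B\"uchi language is the union, over the tuples $(F_p)_p$ of its table, of the sets $\{t\mid \forall p{:}\ \Inf_p(t)\subseteq F_p\}$.
  Each of these has the above form, because the value of $p$ depends only on its view.
\end{proof}

\begin{example}\label{ex:running}
  Consider two processes, with a private letter $a$ for the first, a private letter $b$ for the second, and a shared letter $c$.
  Let $L$ contain the traces in which some $a$ is concurrent with some $b$.
  In a Muller automaton for $L$, each process stores a bit, initially $0$, which its private letter sets to $1$.
  The letter $c$ leads from $(1,1)$ to an absorbing state $(\top,\top)$ and resets both bits otherwise.
  The table consists of $(\{1\},\{1\})$ and $(\{\top\},\{\top\})$.
  The linearizations of $L$ form a reachability property.
  Nevertheless, we will see that $L$ is not a B\"uchi language.
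\end{example}

\section{Loops and Local Subloops}\label{sec:loops}

Fix a specification with automaton $\mc M$.
We first adapt the notion of a loop to asynchronous automata.
We then define when one loop lies locally inside another, and show that this relation has finite witnesses.

\subsection{Loops}

For $T\subseteq\Delta$, let $G_T$ be the graph on the states of $\mc M$ whose edges are the steps that use a transition from $T$.
A \emph{loop} is a pair $K=(T,S)$ such that $S$ is a maximal strongly connected component (SCC) of $G_T$,
the states of $S$ are reachable from $q_0$ in $\mc M$,
and every transition of $T$ labels an edge inside $S$.
We allow $T=\emptyset$, in which case $S$ is a single state.

A \emph{$K$-path from $g\in S$} is a finite trace $x$ that, read from $g$, uses only transitions from $T$ and satisfies $g\cdot x\in S$.
A path of $G_T$ between two states of $S$ stays in $S$.
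Hence \emph{every prefix of a $K$-path is a $K$-path}.

Let a trace $z$ be read from a reachable state $g$, and let $T$ be the set of transitions it uses infinitely often.
Along a fixed linearization, the run eventually uses only $T$ and stays in one SCC $S$ of $G_T$.
Every large prefix $x$ lies between two such late prefixes of the linearization, so $g\cdot x\in S$.
We call $\lp_g(z)=(T,S)$ the \emph{loop of $z$}, and omit $g$ when $g=q_0$.
Conversely, from any state of a loop $K$, repeating a cycle through all its transitions gives a trace with loop $K$.

Consider a loop $K=(T,S)$.
Its \emph{alphabet} is the set of letters occurring in $T$.
Its \emph{components} $A_1,\dots,A_k$ are the connected components of this alphabet wrt.\ $D$.
Let $T_i$ be the transitions of $T$ with letters in $A_i$, and let $C_i=\bigcup_{a\in A_i}W(a)$.
Registers in some $C_i$ are \emph{live}, and the others are \emph{idle}.
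An idle register has the same value throughout $S$, which we call its \emph{constant}.

The sets $C_i$ are disjoint.
A transition of $T_i$ reads only registers of $C_i$ and idle registers, and in the latter it sees the constants.
So $T_i$ defines a graph $G_i$ on the valuations of $C_i$.
On the states where idle registers hold their constants, $G_T$ is the Cartesian product of the graphs $G_i$.
The SCCs of a Cartesian product are the products of SCCs, which gives the following.

\begin{lemma}\label{lem:product}
  There are SCCs $S_i$ of $G_i$ such that $g\in S$ if and only if
  $g|_{C_i}\in S_i$ for all $i$ and all idle registers hold their constants in $g$.
\end{lemma}

The loop of $t$ determines $\Inf(t)$:
a live register contributes the values that $T$ writes to it, and an idle one contributes its constant.
A loop is \emph{even} if this tuple is in $\mc F_0$, and \emph{odd} if it is in $\mc F_1$.
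It may be neither.
For a Muller automaton, even means accepting and odd means rejecting.

\subsection{Local subloops}

\begin{definition}[local subloop]\label{def:local}
  Let $K=(T,S)$ be a loop and $g\in S$.
  A real trace $z$ is \emph{$K$-tame from $g$} if every prime prefix of $z$ is a $K$-path from $g$.
  A loop $K'$ is a \emph{local subloop} of $K$, written $K'\sqsubseteq K$,
  if $K'=\lp_g(z)$ for some $g\in S$ and some $z$ that is $K$-tame from $g$.
\end{definition}

A tame trace uses only transitions from $T$, but its non-prime prefixes may lead out of $S$.
If $x$ is a $K$-path from $g$ and $z$ is $K$-tame from $g\cdot x$, then $xz$ is $K$-tame from $g$.
Indeed, each of its prime prefixes is a prefix of $x$, or of $xy$ for a prime prefix $y$ of $z$.

We call $(T',S')$ an \emph{ordinary subloop} of $(T,S)$ if $T'\subseteq T$ and $S'\subseteq S$.
Ordinary subloops are local subloops, but the converse fails.

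\begin{example}\label{ex:subloop}
  In Example~\ref{ex:running}, the trace $(acbc)^\omega$ has a rejecting loop $K$ with states $(0,0)$, $(1,0)$, $(0,1)$.
  Both $a$ and $b$ are $K$-paths from $(0,0)$, so $ab$ is $K$-tame.
  Hence the accepting loop $(\emptyset,\{(1,1)\})$ is a local subloop of $K$, although it shares no state with $K$.
\end{example}

In the next lemma, the second condition serves the algorithm and the third serves the lower bound.

\begin{lemma}\label{lem:entry}
  For loops $K=(T,S)$ and $K'=(T',S')$, the following are equivalent.
  \begin{enumerate}
  \item $K'\sqsubseteq K$.
  \item $T'\subseteq T$, and there are $g\in S$ and a finite trace $y$ with $g\cdot y\in S'$ such that
        $\partial_B(y)$ is a $K$-path from $g$ whenever $B$ is a singleton or $B=D(A')$ for a component $A'$ of $K'$.
  \item For all $g\in S$ and $g'\in S'$ there is a finite trace $y$ with $g\cdot y=g'$ such that
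        $yz'$ is $K$-tame from $g$ whenever $z'$ is $K'$-tame from $g'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  $(1)\Rightarrow(2)$.
  Let $g$ and $z$ witness $K'\sqsubseteq K$.
  Then $T'\subseteq T$.
  Take a prefix $y$ of $z$ with $g\cdot y\in S'$.
  For a singleton $B$, the trace $\partial_B(y)$ is prime or empty.
  For $B=D(A')$, it is contained in a prime prefix of $z$ by Lemma~\ref{lem:connected}.
  In both cases it is a $K$-path.

  $(2)\Rightarrow(3)$.
  It suffices to treat the given $g$ and $g'=g\cdot y$.
  For other states, we prepend a $K$-path and append a $K'$-path to $y$.
  Let $z'$ be $K'$-tame from $g'$, and let $e$ be an event of $yz'$.
  If $e$ is in $y$ and has letter $a$, then $\past e$ is a prefix of the $K$-path $\partial_{\{a\}}(y)$.

  Otherwise, let $x$ be the past of $e$ within $z'$.
  It is a $K'$-path from $g'$, and being prime, it has all its letters in one component $A'$ of $K'$.
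  Write $y=Yy_1$ with $Y=\partial_{D(A')}(y)$.
  The letters of $y_1$ are independent of $A'$, which has two consequences.
  First, $yx=Yxy_1$, so $\past e$ is a prefix of $Yx$.
  Second, $g\cdot Y$ and $g'$ agree on all registers read by $A'$.

  Extend $x$ to a cycle at $g'$ inside $K'$, and delete all letters outside $A'$.
  By the product structure of $K'$, the result $xx'$ is again a cycle at $g'$ that uses only $T'$.
  By the second consequence, it is also a cycle at $g\cdot Y$ using the same transitions.
  As $Y$ is a $K$-path and $T'\subseteq T$, the trace $Yxx'$ is a $K$-path.
  So is its prefix $\past e$.

  $(3)\Rightarrow(1)$.
  Let $z'$ repeat a cycle through all transitions of $K'$.
  Then $yz'$ is $K$-tame and has loop $K'$.
\end{proof}

\begin{lemma}\label{lem:preorder}
  The relation $\sqsubseteq$ is reflexive and transitive.
  If $(T',S')\sqsubseteq(T,S)$ and one of the two loops is even while the other is odd, then $T'\subsetneq T$.
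\end{lemma}
\begin{proof}
  Every loop is an ordinary subloop of itself.
  Let $K''\sqsubseteq K'\sqsubseteq K$, and let $g',z'$ witness the first relation.
  With $y$ from Lemma~\ref{lem:entry}(3), the trace $yz'$ witnesses $K''\sqsubseteq K$.
  Finally, suppose $T'=T$.
  Then the two loops have the same idle registers, and a tame trace writes none of them.
  So both loops determine the same tuple.
\end{proof}

\section{Translating Muller Automata into Chains}\label{sec:translation}

We would like a co-B\"uchi automaton that accepts the traces with a given loop $K$.
This is too much to ask, since the registers cannot tell $K$ from its local subloops.
We show that local subloops are the only obstacle.
We then assemble a chain from the resulting automata and prove that it has as few colors as possible.

\subsection{The co-B\"uchi language of a loop}

\begin{definition}[language $E_K$]\label{def:EK}
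  Let $K=(T,S)$ be a loop, with $C_i$ and $S_i$ as in Section~\ref{sec:loops}.
  For a finite trace $v$, let $\core_i(v)=\bigcap_{q\in C_i}\view_q(v)$.
  For $p\in C_i$, a prime trace $v$ whose maximal event writes $p$ is \emph{good for $p$} if the following holds when $v$ is read from $q_0$.
  \begin{description}
  \item[(G1)] The maximal event of $v$ uses a transition from $T$.
              So does every event of $v\setminus\core_i(v)$ that writes a register of $C_i$.
  \item[(G2)] Both $(q_0\cdot v)|_{C_i}$ and $(q_0\cdot\core_i(v))|_{C_i}$ belong to $S_i$.
  \end{description}
  The language $E_K$ consists of the traces $t$ such that
  \begin{itemize}
  \item every idle register is written finitely often and ends with its constant, and
  \item for every live register $p$ and all large prefixes $x$ of $t$, the trace $\view_p(x)$ is good for $p$.
  \end{itemize}
\end{definition}

\noindent The definition can be read as follows.
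\begin{itemize}
\item The core of the view of $p$ is the part that, as far as $p$ knows, all registers of $C_i$ have seen.
      Goodness says that the component has behaved according to $K$ since then.
\item If the trace has loop $K$, the registers of $C_i$ keep hearing from each other.
      The cores then grow without bound, and eventually all views are good.
\item If all views are good, the registers of $C_i$ may still have stopped communicating.
      But the part that they have all seen lies between the core and the view of each of them.
      It therefore leads to a state of $K$, from which the rest of the trace is tame.
\end{itemize}

\begin{lemma}\label{lem:EK-cobuchi}
  $E_K$ is effectively a co-B\"uchi language over the architecture of $\mc M$.
\end{lemma}
\begin{proof}
  On a linearization, the causal order and the run of $\mc M$ are definable in monadic second-order logic.
  Hence so are views, cores, and goodness, and the traces good for $p$ form a recognizable set.
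  We run $\mc M$ together with the automata that Fact~\ref{fact:views} gives for these sets.
  Each register also holds a bit that is flipped whenever the register is written.
  For live $p$, the table requires that all values in $\Inf_p$ indicate a good view.
  For idle $p$, it requires that all values in $\Inf_p$ carry the constant and agree on the bit.
  This table is downward closed and defines $E_K$.
\end{proof}

\begin{lemma}\label{lem:complete}
  If $\lp(t)=K$, then $t\in E_K$.
\end{lemma}
\begin{proof}
  The condition on idle registers is immediate.
  Take a prefix $x_0$ of $t$ such that all events outside $x_0$ use $T$ and all prefixes containing $x_0$ lead to $S$.
  Fix $p\in C_i$, and let $Y$ be the set of events of $x_0$ that write a register of $C_i$.
  Their letters are in $D(A_i)$.
  By Lemma~\ref{lem:connected}, for each $q\in C_i$ there is an event $e_q$ that writes $q$ and satisfies $Y\subseteq\past e_q$.

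  By the same lemma, for all large $x$ the view $v=\view_p(x)$ contains all the events $e_q$, and its maximal event is outside $x_0$.
  Then $Y\subseteq\core_i(v)$.
  So all events mentioned in (G1) are outside $x_0$, and (G1) holds.
  For (G2), let $I$ be $v$ or $\core_i(v)$.
  The prefixes $I$ and $I\cup x_0$ have the same events writing $C_i$, so they give the same values to $C_i$.
  Since $I\cup x_0$ leads to $S$, these values lie in $S_i$.
\end{proof}

\begin{lemma}\label{lem:sound}
  If $t\in E_K$, then $\lp(t)\sqsubseteq K$.
\end{lemma}
\begin{proof}
  Choose a prefix $w$ of $t$ that contains all events writing idle registers,
  and such that $\view_p(x)$ is good for $p$ for all live $p$ and all prefixes $x\supseteq w$.
  Let $U_i=\bigcap_{p\in C_i}\view_p(w)$.
  Let $Z_i$ be the set of events of $t$ outside $U_i$ that write a register of $C_i$.
  We will show that the events of $Z=\bigcup_i Z_i$ form a tame trace with the same loop as $t$.

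  \smallskip\noindent
  \emph{Claim 1: Every $e\in Z_i$ uses a transition from $T_i$.
  It belongs to a prefix $v\supseteq U_i$ of $t$ that is good for some $p\in C_i$.}\\
  Proof:
  Let $p\in C_i$ be a register written by $e$.
  If $e\notin w$, take $v=\past e=\view_p(w\cup\past e)$, whose maximal event is $e$.
  If $e\in w$, take $v=\view_p(w)$.
  Since $\core_i(v)\subseteq U_i$, we then have $e\in v\setminus\core_i(v)$.
  In both cases $v$ is good and contains $U_i$, and (G1) shows that $e$ uses a transition from $T$.
  This transition writes a register of $C_i$, so it is in $T_i$.

  \smallskip\noindent
  \emph{Claim 2: $(q_0\cdot U_i)|_{C_i}\in S_i$.}\\
  Proof:
  Take $p\in C_i$ and $v=\view_p(w)$, so that $\core_i(v)\subseteq U_i\subseteq v$.
  Read $v$ along a linearization that passes through $\core_i(v)$ and $U_i$.
  By (G1), after $\core_i(v)$ the valuation of $C_i$ changes only along edges of $G_i$.
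  By (G2), this path of $G_i$ starts and ends in the SCC $S_i$.
  Hence it stays in $S_i$.

  \smallskip
  Let $g$ be the state with $g|_{C_i}=(q_0\cdot U_i)|_{C_i}$ for all $i$ and with the constants in the idle registers.
  By Claim~2 and Lemma~\ref{lem:product}, $g\in S$.
  Let $z$ be the trace obtained from a linearization of $t$ by keeping only the events of $Z$.
  By Claim~1, events of different sets $Z_i$ are independent.
  So, for every prefix $x$ of $t$, both $x\cap Z_i$ and $x\cap Z$ are prefixes of $z$.

  \smallskip\noindent
  \emph{Claim 3: Let $x\supseteq U_i$ be a prefix of $t$.
  The events of $x\cap Z_i$ use the same transitions in $z$, read from $g$, as in $t$.
  Moreover, $(g\cdot(x\cap Z_i))|_{C_i}=(q_0\cdot x)|_{C_i}$.}\\
  Proof:
  Read $x$ along a linearization that starts with $U_i$.
  After $U_i$, the registers of $C_i$ have the same values as in $g$, and only events of $Z_i$ write them.
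  By Claim~1, these events read only $C_i$ and idle registers, and in the latter they see the constants.
  The claim follows by induction along the linearization.

  \smallskip
  We now show that $z$ is $K$-tame from $g$.
  Take $e\in Z_i$ and the good prefix $v$ from Claim~1.
  By Claims~1 and~3, the trace $v\cap Z_i$ uses only $T_i$ and leads from $g$ to a state that agrees with $q_0\cdot v$ on $C_i$ and with $g$ elsewhere.
  By (G2) and Lemma~\ref{lem:product}, it is a $K$-path.
  The past of $e$ within $z$ is a prefix of $v\cap Z_i$, so it is a $K$-path too.

  It remains to compare the loops.
  Every event outside $w$ writes a live register and hence belongs to $Z$.
  By Claim~3, $z$ and $t$ therefore use the same transitions infinitely often.
  For every prefix $x\supseteq w$ of $t$ we have $g\cdot(x\cap Z)=q_0\cdot x$:
  on each $C_i$ by Claim~3, and on the idle registers by the choice of $w$.
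  Thus $\lp_g(z)=\lp(t)$.
\end{proof}

\begin{example}
  For the loop $K$ of Example~\ref{ex:subloop}, there is one component, and the core of a view is the past of its last $c$, or empty if it has no $c$.
  On the trace $ab$, the final views are $a$ and $b$, and both are good.
  So $E_K$ contains $ab$ as well as $(acbc)^\omega$.
\end{example}

\subsection{Procedure to translate a specification into a chain}

An \emph{$[\iota,\kappa]$-obstruction} is a sequence of loops
\[
  K_{\iota+1}\sqsupseteq K_{\iota+2}\sqsupseteq\dots\sqsupseteq K_{\kappa+1}
\]
in which $K_j$ is even for even $j$ and odd for odd $j$.
For instance, a $[0,1]$-obstruction is an odd loop with an even local subloop.
By Lemma~\ref{lem:preorder}, an obstruction has at most $|\Delta|+1$ loops.

\parbf{Procedure \textsc{SpecToChain}.}
The input is a specification and a number $\iota\in\{0,1\}$.
\begin{enumerate}
\item Compute the loops and the relation $\sqsubseteq$ (the proof of Theorem~\ref{thm:pspace} shows how).
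\item For each loop $K$, let $c(K)$ be the largest $j>\iota$ for which there is an $[\iota,j-1]$-obstruction whose last loop $K_j$ satisfies $K_j\sqsupseteq K$.
      Let $c(K)=\iota$ if there is no such $j$.
\item For each loop $K$, construct a co-B\"uchi automaton for $E_K$ using Lemma~\ref{lem:EK-cobuchi}.
\item For $\iota\leq j\leq\max_K c(K)$, return a co-B\"uchi automaton for $E_j=\bigcup_{c(K)\geq j}E_K$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
  Procedure \textsc{SpecToChain} returns a chain of co-B\"uchi languages that fits the specification.
  If there is no $[\iota,\kappa]$-obstruction, then all its colors are in $[\iota,\kappa]$.
\end{theorem}
\begin{proof}
  By transitivity, $K'\sqsubseteq K$ implies $c(K')\geq c(K)$.
  We show that the color of a trace $t$ is $c(\lp(t))$.
  If $c(\lp(t))\geq j$, then $t\in E_j$ by Lemma~\ref{lem:complete}.
  If $t\in E_j$, then $t\in E_K$ for some $K$ with $c(K)\geq j$, and Lemma~\ref{lem:sound} gives $c(\lp(t))\geq c(K)\geq j$.

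  Suppose $K$ is even or odd, and $c(K)$ has the other parity.
  Then we can append $K$ to the (possibly empty) sequence witnessing $c(K)$.
  Since $K\sqsupseteq K$, this contradicts the maximality of $c(K)$.
  So the chain fits.
  Finally, if $c(K)>\kappa$, then the witnessing sequence begins with an $[\iota,\kappa]$-obstruction.
\end{proof}

\subsection{Lower bound on the number of colors}

The next lemma is a Baire-category argument in the style of Landweber~\cite{Lan69}.
The new point is its conclusion, which covers all tame continuations, including those that leave the loop.

\begin{lemma}\label{lem:baire}
  Let $E$ be locally $\Fs$, let $K=(T,S)$ be a loop, and let $u$ be a finite trace with $g=q_0\cdot u\in S$.
  Suppose that $uz\in E$ for every $z$ that is $K$-tame from $g$ and has loop~$K$.
  Then there is a $K$-path $x$ from $g$ such that $uxz\in E$ for \emph{every} $z$ that is $K$-tame from $g\cdot x$.
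\end{lemma}
\begin{proof}
  Suppose there is no such $x$.
  List the boxes of $E$ so that each appears infinitely often, using the empty box if $E$ is empty.
  We build $K$-paths $x_0,x_1,\dots$ from $g$, each extending the previous one, starting with the empty trace.

  At stage $n$, let $v\RR\cap X$ be the $n$th box.
  Suppose $v$ is a prefix of $ux_n$.
  By assumption, there is a $z$ that is $K$-tame from $g\cdot x_n$ with $ux_nz\notin E$.
  This trace is in $v\RR$, so it is not in $X$, and some event $e$ in it has a forbidden past.
  If $e$ lies in $z$, we extend $x_n$ by the past of $e$ within $z$, which is a $K$-path because $z$ is tame.
  Now the forbidden prime is a prefix of the trace built so far.
  Whether or not $v$ was a prefix, we end the stage by appending a cycle through all transitions of $K$.

  The limit $z^\star$ of the traces $x_n$ is $K$-tame from $g$ and has loop $K$.
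  Hence $uz^\star$ lies in some box $v\RR\cap X$ of $E$.
  But $v$ is then a prefix of $ux_n$ at some stage $n$ that handles this box.
  That stage gave $uz^\star$ a prefix forbidden by $X$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
  If there is an $[\iota,\kappa]$-obstruction, then no $[\iota,\kappa]$-chain of locally $\Fs$ sets fits the specification.
\end{proposition}
\begin{proof}
  Suppose $E_\iota\supseteq\dots\supseteq E_\kappa$ fits, and let $K_{\iota+1}\sqsupseteq\dots\sqsupseteq K_{\kappa+1}$ be an obstruction.
  By induction on $j\in\{\iota+1,\dots,\kappa+1\}$, we find a finite trace $u_j$ leading to a state of $K_j$ such that
  \[
    u_jz\in E_{j-1}\quad\text{for every $z$ that is $K_j$-tame from $q_0\cdot u_j$.}\tag{$\dagger$}
  \]
  For $j=\iota+1$, any trace leading to a state of $K_j$ will do, because $E_\iota=\RR$.

  Assume $(\dagger)$ for $j$, and let $z$ be $K_j$-tame from $q_0\cdot u_j$ with loop $K_j$.
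  The color of $u_jz$ is at least $j-1$ and has the parity of $j$.
  So it is at least $j$.
  For $j=\kappa+1$ this is the desired contradiction, since such a $z$ exists.
  For $j\leq\kappa$, Lemma~\ref{lem:baire} yields a $K_j$-path $x$ such that all $K_j$-tame continuations of $u_jx$ are in $E_j$.
  Lemma~\ref{lem:entry}(3) yields a trace $y$ from $q_0\cdot u_jx$ to a state of $K_{j+1}$ such that $yz'$ is $K_j$-tame for every $K_{j+1}$-tame $z'$.
  Then $u_{j+1}=u_jxy$ satisfies $(\dagger)$ for $j+1$.
\end{proof}

\section{Deciding the Index}\label{sec:index}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
  For every specification, every $\iota\in\{0,1\}$, and every $\kappa\geq\iota$, the following are equivalent.
  \begin{enumerate}
  \item Some $[\iota,\kappa]$-chain of co-B\"uchi languages fits the specification.
  \item Some $[\iota,\kappa]$-chain of locally $\Fs$ sets fits the specification.
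  \item There is no $[\iota,\kappa]$-obstruction.
  \end{enumerate}
  Their truth depends only on $L_0$ and $L_1$.
  In particular, if (1) holds over one architecture for $(\Sigma,D)$, it holds over all of them.
\end{theorem}
\begin{proof}
  Lemma~\ref{lem:Fsigma} gives $(1)\Rightarrow(2)$ for every architecture.
  Proposition~\ref{prop:lower} gives $(2)\Rightarrow(3)$.
  Theorem~\ref{thm:upper} gives $(3)\Rightarrow(1)$ over the architecture of $\mc M$, after padding the chain with empty sets.
  Condition (2) mentions only $L_0$ and $L_1$, and these languages have a specification over every architecture.
\end{proof}

The case $[0,1]$ is Landweber's theorem for traces.

\begin{corollary}\label{cor:landweber}
  Let $L$ be the language of a deterministic asynchronous Muller automaton $\mc M$.
  The following are equivalent.
  \begin{enumerate}
  \item $L$ is accepted by a deterministic asynchronous B\"uchi automaton.
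  \item The complement of $L$ is locally $\Fs$.
  \item No accepting loop of $\mc M$ is a local subloop of a rejecting loop.
  \end{enumerate}
\end{corollary}

By Lemma~\ref{lem:Fsigma}, condition (2) also holds whenever rejection is a countable disjunction of conditions of the form
``eventually the view of each $p$ stays in $X_p$'', for arbitrary sets $X_p$.
So unbounded memory does not help to accept a recognizable language.

\begin{remark}\label{rem:param}
  Specifications also cover the usual variants of the problem.
  To consider only infinite traces, we leave the finite ones unconstrained.
  Next, let $\RR_\Gamma$ be the set of traces in which exactly the registers of $\Gamma$ are written infinitely often,
  and suppose the B\"uchi table may depend on $\Gamma$.
  By the product construction, $L$ has such an automaton if and only if, for each $\Gamma$,
  some $[0,1]$-chain of co-B\"uchi languages fits $L_0=\RR_\Gamma\cap L$ and $L_1=\RR_\Gamma\setminus L$.
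\end{remark}

\subsection{Complexity}

The input includes the architecture.
The functions $\delta_a$ and the tables are listed explicitly, except that a Muller automaton lists only $\mc F_0$.

\begin{theorem}\label{thm:pspace}
  Given a specification and $[\iota,\kappa]$, one can decide in polynomial space whether some $[\iota,\kappa]$-chain of co-B\"uchi languages fits it.
  Deciding whether a Muller automaton accepts a B\"uchi language is PSPACE-complete.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main} and Savitch's theorem, it suffices to guess an obstruction in polynomial space.
  We represent a loop $(T,S)$ by $T$ and one state of $S$.
  Whether such a pair is a loop, and whether a given state is in $S$, are reachability questions on states.
  They can be answered in polynomial space, and the parity of the loop is then a table lookup.

  To check $K'\sqsubseteq K$, we use Lemma~\ref{lem:entry}(2), which involves at most $2|\Sigma|$ sets $B$.
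  For $y=a_1\dots a_m$, put $B_m=B$, and let $B_{j-1}$ be $B_j\cup D(\{a_j\})$ if $a_j\in B_j$ and $B_j$ otherwise.
  The $j$th event is in $\partial_B(y)$ exactly when $a_j\in B_j$.
  We guess $g$, and then guess $y$ from left to right together with the sets $B_j$, checking the recurrence at each step and $B_m=B$ at the end.
  Meanwhile, we run $\mc M$ on $y$ and on each $\partial_B(y)$, and check that only transitions from $T$ are used.
  Finally, we test the reached states for membership in $S'$ and $S$, respectively.

  For hardness, take a deterministic Turing machine working in space $n$, together with an input.
  We may assume that it moves its head in each step until it halts, and that it accepts only with a blank tape and its head on cell $1$.
  Process $i$ stores the content of cell $i$, and the control state if the head is there.
  A letter shared by processes $i$ and $i+1$ performs the next step if this step moves the head between these two cells, and otherwise changes nothing.
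  Let $\mathit{acc}$ be the value of process $1$ in the accepting configuration.
  Give this process a new value $\mathit{acc}'$ and a private letter that swaps $\mathit{acc}$ and $\mathit{acc}'$ and fixes all other values.
  The shared letter of process $1$ changes nothing when that process holds $\mathit{acc}'$.
  The table has one tuple, with $\{\mathit{acc}\}$ for process $1$ and the singleton of the blank symbol for all others.

  If the machine does not accept, the language is empty and hence B\"uchi.
  If it accepts, the accepting configuration with $T=\emptyset$ is an accepting loop.
  It is an ordinary subloop of the rejecting loop that swaps $\mathit{acc}$ and $\mathit{acc}'$ forever.
  By Corollary~\ref{cor:landweber}, the language is not B\"uchi.
\end{proof}

\section{Comparison with the Sequential Index}\label{sec:sequential}

We can also read a Muller automaton $\mc M$ as a sequential automaton on words,
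with an extra letter that changes nothing and serves to pad finite words.
By Wagner's theorem~\cite{Wag79}, the parity index of this word language is characterized by obstructions built from \emph{ordinary} subloops.
Let $m(\mc M)$ be the largest length of a descending sequence of local subloops with alternating acceptance.
Define $m_{\mathrm{seq}}(\mc M)$ in the same way for ordinary subloops.
Both numbers depend only on the language.

\begin{proposition}\label{prop:seq}
  \begin{enumerate}
  \item If $D$ is transitive, then local and ordinary subloops coincide, and so do the two indices.
  \item If $D$ is not transitive, then some recognizable language is not B\"uchi, although its linearizations form a reachability property.
  \item We always have $m_{\mathrm{seq}}(\mc M)\leq m(\mc M)\leq(|\Sigma|+1)\cdot m_{\mathrm{seq}}(\mc M)$.
  \item For every $n$, there is an automaton with $2n$ processes and $3n$ letters such that $m_{\mathrm{seq}}(\mc M)=1$ and $m(\mc M)\geq n+1$.
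  \end{enumerate}
\end{proposition}
\begin{proof}
  We prove (1) and (3) together.
  Let $K'\sqsubseteq K$, with $g$ and $y$ as in Lemma~\ref{lem:entry}(2).
  The trace $y$ is the product of its mutually independent projections $y_i=\partial_{D(A_i)}(y)$ onto the components $A_i$ of $K$.
  If all $y_i$ are $K$-paths, then so is $y$ by Lemma~\ref{lem:product}.
  Then $S'$ meets $S$, and $K'$ is an ordinary subloop of $K$.

  If $D$ is transitive, each $y_i$ is prime or empty, and hence a $K$-path.
  This proves (1).
  If $K'$ and $K$ have the same alphabet, each $y_i$ is a $K$-path by Lemma~\ref{lem:entry}(2).
  Along a descending sequence, the alphabet shrinks at most $|\Sigma|$ times.
  So the sequence splits into at most $|\Sigma|+1$ sequences of ordinary subloops, which proves (3).

  For (2), take independent letters $a,b$ that both depend on a letter $c$.
  Let $L$ say that some $a$ is concurrent with some $b$, and let $\mc M$ be any Muller automaton for $L$.
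  Consider the graph on the states of $\mc M$ whose edges read $ac$ or $bc$.
  Let $u\in\{ac,bc\}^*$ lead from $q_0$ to a state $g$ in a bottom SCC of this graph.
  There are cycles $f,f'\in\{ac,bc\}^+$ at $g$ that start with $ac$ and with $bc$, respectively.
  The trace $u(ff')^\omega$ is totally ordered, so its loop $K$ is rejecting.
  Both $a$ and $b$ are $K$-paths from $g$.
  Hence the accepting loop of $uab$ is a local subloop of $K$, and Corollary~\ref{cor:landweber} applies.

  For (4), take $n$ independent copies of the two processes of Example~\ref{ex:running}.
  Let $\mc M$ accept a trace if the number of copies $i$ with concurrent $a_i$ and $b_i$ is even.
  The linearizations form a Boolean combination of reachability properties, so $m_{\mathrm{seq}}(\mc M)=1$.
  Choose $u_i,f_i,f_i'$ for each copy as in (2).
  For $0\leq j\leq n$, let $t_j$ be the trace that is $u_ia_ib_i$ in the copies $i\leq j$ and $u_i(f_if'_i)^\omega$ in the others.
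  Membership of $t_j$ alternates with $j$.
  To see that $\lp(t_{j+1})\sqsubseteq\lp(t_j)$, start in the state reached by $u_ia_ib_i$ in the copies $i\leq j$ and by $u_i$ in the others.
  From there, reading $a_{j+1}b_{j+1}$ and all $(f_if_i')^\omega$ with $i>j+1$ is tame for $\lp(t_j)$.
\end{proof}

\section{Related Works}\label{sec:related}

Earlier work on deterministic acceptance of infinite traces falls into three groups.

The first group concerns full expressive power.
It includes the nondeterministic B\"uchi automata of Gastin and Petit~\cite{GP92},
the deterministic Muller automata of Diekert and Muscholl~\cite{DM94},
and the Safra-style determinization of Klarlund, Mukund, and Sohoni~\cite{KMS95}.
These results supply the input of our procedure.
They do not say when a simpler table suffices.

The second group works with sequential automata on linearizations.
Muscholl~\cite{Mus94} studied a class of deterministic trace languages whose automata need a modified B\"uchi condition.
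Chaturvedi and Gelderie~\cite{CG14} characterized weak acceptance by $I$-diamond automata,
and the recognizable sets of finite traces whose linearizations have a trace-closed limit.
Such automata see the global state.
Proposition~\ref{prop:seq} shows that this changes the classification as soon as dependence is not transitive.

The third group keeps asynchronous automata but supplies information about the live processes.
It is closest to our work.

\paragraph*{The works of Diekert and Muscholl~\cite{DM12} and of Chaturvedi~\cite{Cha14}}

Diekert and Muscholl study distributed monitoring by means of prime-closed sets, building on the notion of local safety of Diekert and Gastin~\cite{DG09}.
Over traces with a prescribed set $\Gamma$ of live processes, they show that the recognizable countable unions of local safety languages are the complements of the deterministic languages.
Our use of prime-closed sets comes from this work.

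Chaturvedi starts from the problem that, for the usual asynchronous automata, B\"uchi acceptance does not match the infinitary limits of recognizable sets of finite traces.
He introduces synchronization-aware automata, whose B\"uchi condition is parameterized by the set of live processes, and shows that they capture these limits.

\paragraph*{Comparison with our work}

\parbf{Model.}
We use the unparameterized B\"uchi condition on all real traces, so processes may halt or lose contact without the table knowing it.
By the proof of Proposition~\ref{prop:seq}(3), a local subloop that is not ordinary always has a smaller alphabet.
Halting and loss of contact are thus exactly the cases in which the word criterion breaks down.
Tables indexed by the live processes are covered by Remark~\ref{rem:param}.

\parbf{Topology.}
A countable union of prime-closed sets is closed under taking prefixes.
On $\RR$, such unions therefore miss even the co-B\"uchi language ``some $a$ occurs''.
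Intersecting each prime-closed set with a set $u\RR$ is what makes the characterization exact.

\parbf{Scope.}
Theorem~\ref{thm:main} treats all levels of the hierarchy, and separation as well as membership, with a decision procedure in polynomial space.

\parbf{Techniques.}
Counting alternations of nested loops is due to Wagner~\cite{Wag79},
and the representation by chains of co-B\"uchi languages follows Ehlers and Schewe~\cite{ES22}.
Intersections of views are a standard tool in proofs of Zielonka's theorem~\cite{CMZ93,DR95}.
The new ingredients are local subloops and the languages $E_K$.

\section{Conclusion}\label{sec:conclusion}

We characterized the languages of deterministic asynchronous B\"uchi automata, both topologically and by a forbidden pattern of loops,
and we computed the index of an arbitrary recognizable trace language.
In the criteria of Landweber and Wagner, the only change needed is to replace subloops by local subloops.

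Our translation minimizes the number of colors but not the number of states.
It builds one automaton per loop, and each of them goes through Zielonka's theorem.
For words, a B\"uchi condition can be placed on the given Muller automaton whenever the language has one.
We have not determined how much extra memory is necessary in the asynchronous case.

Finally, Wagner's classification of word languages refines the index by also counting how chains of loops can follow one another.
We have not treated this finer hierarchy.
For traces, it first calls for a suitable notion of reduction between languages, computable by the processes themselves.

\end{document}
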